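\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X_{p,q}}

\begin{document}

\title[Chern--Simons and mirror curves for $L(p,q)$]{Chern--Simons spectral curves and mirror curves for $L(p,q)$: a short proof of the mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chern--Simons theory, lens spaces, large $N$ duality, matrix models, mirror curves.}

\begin{abstract}
Brini, Griguolo, Seminara and Tanzini showed that, for $1<q<p-1$, the spectral curves of the $L(p,q)$ Chern--Simons matrix model do not coincide with the Hori--Vafa mirror curves obtained by geometric transition. We give a short elementary proof. At equal filling fractions the model is a rescaling of the $S^3$ model, and its curve has an involution with $2p$ fixed points. Every mirror curve, however degenerate, has two coordinates of degree less than $p$, and such an involution would have to preserve both.
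\end{abstract}

\maketitle

\section{Overview}

Witten identified $U(N)$ Chern--Simons theory on a three-manifold $M$ with the open topological $A$-model on $T^*M$ \cite{W}. For $M=S^3$, Gopakumar and Vafa \cite{GV} found a large $N$ description by closed strings on the resolved conifold. The next examples are the lens spaces $L(p,q)$, where $1\le q<p$ and $(p,q)=1$. The contribution of a fixed flat connection is then a matrix integral \cite{M,AKMV}, and the geometric transition leads to a $\Z_p$ quotient $\X$ of the conifold. Each side produces a family of curves with a differential, and for $q=1$ the families agree.

\begin{prop}[Halmagyi--Okuda--Yasnov, \cite{HOY}]\label{HOY}
The spectral curve and resolvent of the $L(p,1)$ matrix model are the Hori--Vafa mirror curve and differential of the resolution of $\mathcal X_{p,1}$.
\end{prop}

Later work has extended the correspondence to other spherical space forms, around the trivial connection \cite{BB,B}. For the remaining lens spaces, Brini, Griguolo, Seminara and Tanzini \cite{BGST} considered the following statement, which they attribute to Auckly and Koshkin \cite[\S7.3]{AK}.

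\begin{claim}\label{cl}
For $q>1$, the analogue of Proposition \ref{HOY} for $L(p,q)$ does not hold.
\end{claim}

Their argument treats the range $1<q<p-1$; recall that $L(p,p-1)$ is $L(p,1)$ with the opposite orientation. Using their definitions, which are recalled below, we prove the following.

\begin{thm}\label{main}
Let $1<q<p-1$ and $t>0$. The saddle-point equation of the $L(p,q)$ matrix model has exactly one solution with total 't~Hooft coupling $t$ whose $p$ densities are equal. Its spectral curve is
\begin{equation}\label{curve}
Y^2-e^{-t/2}(1+X^p)\,Y+X^p=0 .
\end{equation}
This curve is not birational to any irreducible component of any Hori--Vafa mirror curve of $\X$.
\end{thm}

Thus no choice of mirror moduli matches the spectral data, even if the differentials are ignored. Remark \ref{constraint} shows that these solutions exhaust the $p$-cut solutions considered in \cite{BGST}. Remark \ref{last} settles the leftover value $q=p-1$ of Claim \ref{cl}.

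The idea of looking for a hyperelliptic spectral curve at symmetric fillings comes from \cite{BGST}. There it is carried out with a multi-cut ansatz with undetermined coefficients, a genus count, and an appeal to the width of the toric diagram. The width directly controls only maps given by monomials. The standard way to exclude all hyperelliptic maps is Koelman's criterion \cite{K}, \cite[\S5]{CC}, which assumes nondegeneracy and can be derived from Khovanskii's description of the canonical series.

Our proof needs no genus formula, canonical series or genericity assumption. In Section \ref{closed} we observe that the two monomials $U$ and $UV$ have degree less than $p$ on every mirror curve, and we count zeros and poles. The count is the classical one used to bound the number of fixed points of an automorphism \cite[\S V.1]{FK}, and reading degrees off a Newton polygon is also standard \cite[\S2]{CC}. In Section \ref{open} we reduce the equal-density problem to the $S^3$ model, whose solution is due to \cite{AKMV,HY} and is reproved here.

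Claim \ref{cl} compares two families of curves. In \cite{BGST} it is interpreted as a failure of Gopakumar--Vafa duality in a fixed vacuum. We prove the claim but do not assert that interpretation. Appendix \ref{app}, which is not used in the proof, explains why: gluing the same cuts in a different order does produce a mirror curve.

\section{The closed string side: two coordinates of small degree}\label{closed}

\subsection{Geometric transition}
Let $\Z_p$ act on $\C^4$ with weights $(1,-1,q,-q)$. The quotient of $\{x_1x_2-x_3x_4=\mu\}$, $\mu>0$, is the model of $T^*L(p,q)$ used in the transition. At $\mu=0$ it degenerates to the toric variety
\[
\X=\{x_1x_2=x_3x_4\}/\Z_p .
\]
The one-parameter subgroups of its dense torus form the lattice
\[
\{n\in\Z^4: n_1+n_2=n_3+n_4\}+\Z\cdot\tfrac1p(1,-1,q,-q),
\]
and its cone is given by $n_1,\dots,n_4\ge0$. The toric diagram is the slice $n_1+n_2=1$ of this cone. Writing $n=(\alpha,1-\alpha,\beta,1-\beta)$, it is the unit square in the $(\alpha,\beta)$-plane, taken with respect to the lattice with basis $\frac1p(1,q)$, $(0,1)$. The map $(\alpha,\beta)\mapsto(p\alpha,\,q\alpha+1-\beta)$ takes this lattice onto $\Z^2$ and the square onto
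\begin{equation}\label{Delta}
\Delta=\operatorname{conv}\{(0,0),\ (0,1),\ (p,q),\ (p,q+1)\}.
\end{equation}
Crepant toric resolutions only triangulate $\Delta$ \cite{F}, so they all have the same family of mirror curves.

\subsection{Mirror symmetry}

\begin{defn}[Hori--Vafa, \cite{HV}]
A \emph{mirror curve} of $\X$ is the zero locus in $(\C^*)^2$ of a polynomial
\[
P(U,V)=\sum_{(j,k)\in\Delta\cap\Z^2}c_{jk}\,U^jV^k
\]
whose four corner coefficients are nonzero. Its differential is $\log U\,d\log V$.
\end{defn}

\begin{prop}\label{rigid}
Let $1<q<p-1$, and let $C$ be the compact Riemann surface of an irreducible component of a mirror curve of $\X$. An automorphism $\sigma$ of $C$ that fixes $2p$ distinct points is the identity.
\end{prop}

\begin{proof}
Put $A=UV$ and $B=U$, so that $U\cdot U^jV^k=A^kB^{j-k+1}$. At the four vertices of $\Delta$, and hence on all of $\Delta$,
\[
0\le k\le q+1,\qquad 0\le j-k+1\le p-q+1 .
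\]
So $UP$ is a polynomial of degree at most $q+1$ in $A$ and at most $p-q+1$ in $B$, and the same holds for its irreducible factors. As meromorphic functions on $C$, with constants having degree zero, $A$ and $B$ therefore satisfy
\[
\deg B\le q+1<p,\qquad \deg A\le p-q+1<p .
\]

Let $f$ be $A$ or $B$, composed with a M\"obius transformation so as to be finite at the $2p$ fixed points. Then $f-f\circ\sigma$ has at least $2p$ zeros and at most $2\deg f<2p$ poles, so it vanishes identically. Hence $\sigma$ preserves $A$ and $B$. These generate the function field of $C$, so $\sigma$ is the identity.
\end{proof}

The proof uses only that $P\neq0$, so it also applies when corner coefficients vanish.

\section{The open string side: the matrix model at equal fillings}\label{open}

A flat $U(N)$ connection on $L(p,q)$ is labelled by $\mathbf m\in\{0,\dots,p-1\}^N$. The matrix model of \cite{M}, in the form given in \cite{BGST}, is
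\begin{multline}\label{MM}
Z(\mathbf m)=\int_{\R^N}d^Nu\;e^{-p|u|^2/2g_s}\prod_{k<l}
\sinh\Big(\frac{u_k-u_l}2+\frac{\pi i(m_k-m_l)}p\Big)\\
\times\sinh\Big(\frac{u_k-u_l}2+\frac{\pi iq(m_k-m_l)}p\Big).
\end{multline}
To see its origin, expand both products by the Weyl denominator formula and do the Gaussian integral. Up to a constant, the result is
\[
\sum_{\tau,\tau'\in S_N}\varepsilon(\tau\tau')\exp\Big(\frac{g_s}p\,\tau\varrho\cdot\tau'\varrho+\frac{2\pi i}p\,\mathbf m\cdot(\tau\varrho+q\,\tau'\varrho)\Big),
\]
where $\varrho$ is the Weyl vector. Up to normalization and the classical action, this is the term of $\mathbf m$ in the surgery formula of Hansen and Takata \cite{HT}.

\subsection{Large $N$ limit}
Let $N_I$ count the entries of $\mathbf m$ equal to $I\in\Z_p$. We keep $S_I=g_sN_I$ fixed and put $t=\sum_IS_I$. As in \cite{HOY,BGST}, the large $N$ limit is defined by the saddle-point equation.

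By a \emph{density} we mean a nonnegative, compactly supported, H\"older continuous function $\rho$ on $\R$. Its \emph{resolvent} is
\[
w(z)=\int_\R\coth\Big(\frac{z-\lambda}2\Big)\rho(\lambda)\,d\lambda .
\]
This is a holomorphic function of $e^z$ off the support, and it tends to $\pm\int\rho$ as $\operatorname{Re}z\to\pm\infty$. By Plemelj's formulas, its boundary values $w_\pm(x)=w(x\pm i0)$ are continuous, their mean is the principal value integral, and $w_+-w_-=-4\pi i\rho$.

The saddle-point equation of \eqref{MM} asks for densities $\rho_I$ of mass $S_I$, with resolvents $\omega_I$, such that for $x\in\supp\rho_I$
\begin{multline}\label{saddle}
\omega_{I,+}(x)+\omega_{I,-}(x)\\
+\sum_{J\ne I}\Big[\omega_J\Big(x+\frac{2\pi i(I-J)}p\Big)+\omega_J\Big(x+\frac{2\pi iq(I-J)}p\Big)\Big]=2px .
\end{multline}

\begin{defn}[\cite{BGST}]\label{spec}
The \emph{total resolvent} of a solution of \eqref{saddle} is
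\[
\omega(z)=\frac12\sum_{I\in\Z_p}\Big[\omega_I\Big(z-\frac{2\pi iI}p\Big)+\omega_I\Big(z-\frac{2\pi iqI}p\Big)\Big].
\]
The \emph{spectral curve} is the Riemann surface of $Y=e^{\omega/2}$ as a function of $X=e^z$. Up to normalization, its differential is $\omega\,dz$.
\end{defn}

We first recall the case of $S^3$.

\begin{lem}[\cite{AKMV,HY}]\label{S3}
For $t>0$ there is exactly one density $r_t$ of mass $t$ whose resolvent satisfies $w_++w_-=2x$ on $\supp r_t$. With $W=e^z$, the function $y=e^{w/2}$ satisfies
\begin{equation}\label{conic}
y^2-e^{-t/2}(1+W)\,y+W=0 .
\end{equation}
The discriminant of \eqref{conic} has simple zeros at $W=e^{\pm a}$, where $a>0$ is given by $\cosh(a/2)=e^{t/2}$.
\end{lem}

\begin{proof}
The discriminant is $4W\big(e^{-t}\cosh^2(z/2)-1\big)$, which gives the last assertion.

Given such a density, $y_+y_-=W$ on its support. So $y+W/y$ has no jump and is holomorphic on $\C^*$. Since $y\to e^{-t/2}$ at $W=0$ and $y\to e^{t/2}$ at $W=\infty$, it equals $e^{-t/2}(1+W)$. This proves \eqref{conic}, which determines $w$ near $W=0$ and hence determines the density.

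For existence, slit the $W$-sphere along $[e^{-a},e^a]$ and let $y$ be the root of \eqref{conic} with $y(0)=e^{-t/2}$. It never vanishes. On the negative axis the roots have opposite signs, so $y$ stays positive there, and $y(\infty)=e^{t/2}$. The slit sphere is simply connected, so $w=2\log y$ is holomorphic on it. It is real on the real axis outside the slit, with $w(0)=-t$ and $w(\infty)=t$.

At a point $W=e^x$ of the slit, the roots are $e^{x/2\pm i\theta(x)}$ with
\[
\theta(x)=\arccos\big(e^{-t/2}\cosh(x/2)\big).
\]
By continuity from the endpoints, $w_\pm=x\mp2i\epsilon\theta$ for a fixed sign $\epsilon$. Extend $\theta$ by zero outside $[-a,a]$. The resolvent of $\epsilon\theta/\pi$ has the same jump as $w$, so by Liouville's theorem the two differ by a constant. Both take opposite values at $0$ and $\infty$, so the constant is zero and $\int\epsilon\theta/\pi=t$. Hence $\epsilon=1$, and $r_t=\theta/\pi$ is the required density.
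\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose all the $\rho_I$ equal one density $\rho$, of mass $t/p$. Multiplication by $q$ permutes $\Z_p$, so $q$ drops out of \eqref{saddle} and of $\omega$, and \eqref{saddle} becomes $\omega_++\omega_-=2px$ on $\supp\rho$. The identity
\[
\sum_{K\in\Z_p}\coth(s+\pi iK/p)=p\coth(ps)
\]
gives $\omega(z)=w(pz)$, where $w$ is the resolvent of the density $\rho(\lambda/p)$, of mass $t$. So \eqref{saddle} is equivalent to the equation of Lemma \ref{S3}. Its only solution is $\rho(x)=r_t(px)$, and putting $W=X^p$ in \eqref{conic} gives \eqref{curve}.

The discriminant of \eqref{curve} has $2p$ simple zeros, namely the solutions of $X^p=e^{\pm a}$. Thus \eqref{curve} is an irreducible double cover of the $X$-line, and the exchange of its sheets is a nontrivial automorphism with $2p$ fixed points. By Proposition \ref{rigid}, no component of a mirror curve has such an automorphism.
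\end{proof}

The last step excludes every hyperelliptic curve of genus $p-1$, and so every smooth member of the $q=1$ family.

\begin{remark}\label{constraint}
In \cite{BGST} only $\rho_1=\dots=\rho_{p-1}$ is imposed. For $1<q<p-1$ and $\rho_1\ne0$, this already forces $\rho_0=\rho_1$. Indeed, put $h=\omega_0-\omega_1$. By \eqref{saddle}, on $\supp\rho_1$ the function
\[
h(x+2\pi iI/p)+h(x+2\pi iqI/p)
\]
is the same for all $I\neq0$. Compare $I=1$ with some $I\notin\{0,1,q^{-1}\}$, which exists because $p\ge5$, and continue the resulting identity analytically in $x$. Of its four terms, only $h(x+2\pi i/p)$ can jump across the line $\operatorname{Im}x=-2\pi/p$. So $h$ has no jump, and $\rho_0=\rho_1$.
\end{remark}

\begin{remark}\label{last}
For $q=p-1>1$ the curve \eqref{curve} is a mirror curve, but Claim \ref{cl} holds in another vacuum. Take $\rho_1=p\,r_{t/p}$ and $\rho_I=0$ for $I\ne1$. This solves \eqref{saddle}, and
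\[
Y^2=\big(y(\zeta^{-1}X)\,y(\zeta^{-q}X)\big)^p,\qquad\zeta=e^{2\pi i/p},
\]
with $y$ as in Lemma \ref{S3} for the mass $t/p$. The two factors have different branch points, so they can be continued independently. The roots of \eqref{conic} behave like $W^0$ and $W^1$, both at $0$ and at $\infty$. Hence $Y^2$ has branches behaving like $X^0$, $X^p$ and $X^{2p}$ over each of $X=0,\infty$, and the spectral curve has at least six punctures. A mirror curve has four, one for each side of $\Delta$, since these sides are primitive. So the two are not isomorphic as punctured curves. Together with Theorem \ref{main}, this proves Claim \ref{cl} for all $q>1$.
\end{remark}

\appendix

\section{Gluing the cuts in a different order}\label{app}

Consider a solution of \eqref{saddle} whose supports are nonempty intervals $\gamma_I$. Write $\omega=\frac12(\Omega+\Omega')$, where
\[
\Omega(z)=\sum_J\omega_J(z-2\pi iJ/p),\qquad\Omega'(z)=\sum_J\omega_J(z-2\pi iqJ/p).
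\]
Then \eqref{saddle} reads
\begin{equation}\label{seam}
\Omega_\pm(x+2\pi iI/p)+\Omega'_\mp(x+2\pi iqI/p)=2px,\qquad x\in\gamma_I .
\end{equation}
Take two copies of the cylinder $\C/2\pi i\Z$. Slit the first along the segments $\gamma_I+2\pi iI/p$ and the second along the segments $\gamma_I+2\pi iqI/p$. Glue slits with the same label $I$ crosswise, by translation, and add the four ends. This gives a compact Riemann surface $C'$.

\begin{prop}
For every $q$, the surface $C'$ is birational to a mirror curve of $\X$. On the first cylinder, $\log U\,d\log V$ differs from $-\frac12\Omega\,dz$ by the differential of a quadratic polynomial in $z$ and $\Omega$.
\end{prop}

\begin{proof}
Define $(F,G)$ to be $(e^{\Omega/2p},e^{z-\Omega/2p})$ on the first cylinder and $(e^{z-\Omega'/2p},e^{\Omega'/2p})$ on the second. By \eqref{seam}, crossing the $I$-th slit from the first cylinder to the second multiplies $F$ by $\zeta^{qI}$ and $G$ by $\zeta^{-I}$. Hence $U=F^{-1}G^{-q}$ and $V=G^p$ are meromorphic on $C'$. Their zeros and poles lie at the four ends, where $(\ord U,\ord V)$ equals $\pm(-q,p)$ and $\pm(1,0)$.

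Let $d$ be the degree of $(U,V)$ onto its image. By the Newton--Puiseux theorem, the directions of these order vectors are the inward normals of the Newton polygon of the image. Moreover, the vectors along a primitive normal $\nu$ sum to $d\ell\nu$, where $\ell$ is the lattice length of the corresponding side. Our four vectors are primitive and point in different directions. So $d=1$, and the polygon has sides $\pm(p,q)$ and $\pm(0,1)$. It is therefore a translate of $\Delta$.

Finally, with $f=\Omega/2p$ and $g=z-f$,
\[
\log U\,d\log V=-p(f+qg)\,dg=-\tfrac12\Omega\,dz+\tfrac p2\,d(f^2-qg^2).\qedhere
\]
\end{proof}

For the solution in Theorem \ref{main} we have $\Omega=\Omega'=\omega$. The curves \eqref{curve} and $C'$ then carry the same resolvent on their first sheet, and differ only in how the slits are paired. So the mismatch in Claim \ref{cl} depends on the choice made in Definition \ref{spec}, and does not by itself show that the planar free energies differ. We do not compare the free energies here.

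\begin{thebibliography}{99}

\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa, ``Matrix model as a mirror of Chern--Simons theory,'' JHEP \textbf{0402} (2004) 010 [arXiv:hep-th/0211098].

\bibitem{AK} D.~Auckly and S.~Koshkin, ``Introduction to the Gopakumar--Vafa large $N$ duality,'' Geom. Topol. Monogr. \textbf{8} (2006) 195--456 [arXiv:math/0701568].

\bibitem{BB} G.~Borot and A.~Brini, ``Chern--Simons theory on spherical Seifert manifolds, topological strings and integrable systems,'' Adv. Theor. Math. Phys. \textbf{22} (2018) [arXiv:1506.06887].

\bibitem{B} A.~Brini, ``On the Gopakumar--Ooguri--Vafa correspondence for Clifford--Klein 3-manifolds,'' arXiv:1711.07826.

\bibitem{BGST} A.~Brini, L.~Griguolo, D.~Seminara and A.~Tanzini, ``Chern--Simons theory on $L(p,q)$ lens spaces and Gopakumar--Vafa duality,'' arXiv:0809.1610.

\bibitem{CC} W.~Castryck and F.~Cools, ``Newton polygons and curve gonalities,'' arXiv:1106.3762.

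\bibitem{FK} H.~M.~Farkas and I.~Kra, \emph{Riemann surfaces}, Graduate Texts in Mathematics \textbf{71}, Springer, 1980.

\bibitem{F} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies \textbf{131}, Princeton University Press, 1993.

\bibitem{GV} R.~Gopakumar and C.~Vafa, ``On the gauge theory/geometry correspondence,'' Adv. Theor. Math. Phys. \textbf{3} (1999) 1415 [arXiv:hep-th/9811131].

\bibitem{HOY} N.~Halmagyi, T.~Okuda and V.~Yasnov, ``Large $N$ duality, lens spaces and the Chern--Simons matrix model,'' JHEP \textbf{0404} (2004) 014 [arXiv:hep-th/0312145].

\bibitem{HY} N.~Halmagyi and V.~Yasnov, ``The spectral curve of the lens space matrix model,'' arXiv:hep-th/0311117.

\bibitem{HT} S.~K.~Hansen and T.~Takata, ``Reshetikhin--Turaev invariants of Seifert 3-manifolds for classical simple Lie algebras,'' J. Knot Theory Ramifications \textbf{13} (2004) [arXiv:math/0209403].

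\bibitem{HV} K.~Hori and C.~Vafa, ``Mirror symmetry,'' arXiv:hep-th/0002222.

\bibitem{K} R.~J.~Koelman, \emph{The number of moduli of families of curves on toric surfaces}, Ph.D. thesis, Katholieke Universiteit Nijmegen, 1991.

\bibitem{M} M.~Mari\~no, ``Chern--Simons theory, matrix integrals, and perturbative three-manifold invariants,'' Commun. Math. Phys. \textbf{253} (2004) 25 [arXiv:hep-th/0207096].

\bibitem{W} E.~Witten, ``Chern--Simons gauge theory as a string theory,'' Prog. Math. \textbf{133} (1995) 637 [arXiv:hep-th/9207094].

\end{thebibliography}

\end{document}
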